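\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Critical Temperature in the BCS--BEC Crossover]{Upper Bound on the Critical Temperature Throughout the Three-Dimensional BCS--BEC Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the attractive Hubbard model on the cubic lattice, with hopping $t$, attraction $U$ and density $n$. We prove that there is no off-diagonal long-range order at temperatures $T\geq C\,t^2n^{2/3}/(t+U)$, where $C$ is a universal constant. In particular, the ratio of the critical temperature to the Fermi energy is bounded uniformly through the BCS--BEC crossover, and uniformly in the lattice spacing. This answers, for the standard model of the crossover, a question of Hazra, Verma and Randeria. The main ingredient is a bound on the partition function, valid for all particle numbers, in which the size of the bound pairs does not appear.
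\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas of attracting fermions becomes superfluid at low temperature. As the attraction grows, overlapping Cooper pairs turn into tightly bound molecules, and the BCS transition turns into Bose--Einstein condensation \cite{NSR}. The binding energy of a pair can be made arbitrarily large in this way, but the critical temperature $T_c$ apparently cannot. In three dimensions its ratio to the Fermi energy $E_F$ is numerically about $0.15$ at the unitary point \cite{BPST}, and is expected to approach the ideal Bose gas value $0.218$ in the molecular limit. Similar limitations are observed in solids \cite{Uem,EK}.

In two dimensions, Hazra, Verma and Randeria \cite{HVR} obtained $T_c\leq E_F/8$ from a bound on the superfluid stiffness and the Nelson--Kosterlitz relation. They left open the problem of a rigorous bound in three dimensions, and used the crossover to illustrate why the stiffness does not provide one. Some restriction on the model is needed, since Hofmann, Chowdhury, Kivelson and Berg \cite{HCKB} have described systems in which $T_c/E_F$ is unbounded.

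We solve this problem for the attractive Hubbard model, which is the usual regularization of the Fermi gas with contact interaction. We set $\hbar=k_B=t=1$. For a finite set $\Lambda\subset\Z^3$ and $U\geq0$, the Hamiltonian is
\begin{equation}
\boxed{H_\Lambda=\sum_{\sigma=\uparrow,\downarrow}\ \sum_{x,y\in\Lambda}h_{xy}\,c^\dagger_{x\sigma}c_{y\sigma}-U\sum_{x\in\Lambda}n_{x\uparrow}n_{x\downarrow},}
\end{equation}
where $h=-\Delta$ is the lattice Laplacian, with symbol $\varepsilon(p)=2\sum_{j}(1-\cos p_j)$. Our result is that, for all couplings and all densities $n$,
\begin{equation}\label{eq:intro}
\boxed{T_c\leq C\,\frac{n^{2/3}}{1+U}.}
\end{equation}

Let us recall the closest rigorous results. Pairing order is absent in one and two dimensions at all positive temperatures \cite{KT}. In three dimensions, expansions in the hopping apply when $\beta t$ or $\beta t^2/U$ is small \cite{Uel}, which gives bounds that do not decrease with the density. The classical low density expansions \cite{Gin,PU} estimate the attraction without using the kinetic energy, and thereby lose factors exponentially large in $\beta$. Bounds of the form $T_c\leq Cn^{2/3}$, with the sharp constant, are known for dilute bosons \cite{SU,NNSS}, but they rely on a repulsive interaction. The emergence of a Bose gas of pairs has been derived within BCS theory \cite{HS}. An ideal gas of composite particles has been derived for Coulomb systems at densities exponentially small in $\beta$ \cite{CLY}. We are not aware of a previous bound on $T_c/E_F$ which is uniform through the crossover.

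Such a bound has to cover three regimes, distinguished by the size $a$ of a pair and its thermal wavelength $\lambda$:
\begin{enumerate}
\item[1)] \textbf{BCS and unitary regime}: pairs are unbound, or $a\gtrsim\lambda$;
\item[2)] \textbf{molecular regime}: $1\lesssim a\ll\lambda$;
\item[3)] \textbf{lattice regime}: $U\gg1$, and pairs are on-site bosons with mass of order $U$.
\end{enumerate}
The main difficulty lies in 2). A count of states based on the one-particle density matrix assigns the phase space volume $(\lambda/a)^3$ to each pair, and this factor is unbounded. It has to be removed for every number of particles, including configurations in which many pairs overlap.

We do so by representing wave functions as matrices, following Lieb \cite{Lieb}, and comparing the heat flow of many pairs with that of one pair in the order of positive matrices (Sects.~\ref{sec:prelim} and \ref{sec:pairs}). This yields a bound on the partition function with the correct scaling (Sect.~\ref{sec:count}). A Peierls argument then gives the decay of correlations (Sect.~\ref{sec:decay}). It uses exponential weights in the spirit of Davies \cite{Dav}, and never takes absolute values of fermionic path weights. Finally we pass from the chemical potential to the density (Sect.~\ref{sec:density}).

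\section{Main Results}

Throughout the paper $C,c>0$ denote universal constants, which may change from line to line. Let $\mathcal N$ be the number operator and $\beta=1/T$, and set
\[
Z_\Lambda=\Tr e^{-\beta(H_\Lambda-\mu\mathcal N)},\qquad \langle O\rangle_\Lambda=Z_\Lambda^{-1}\Tr\big(Oe^{-\beta(H_\Lambda-\mu\mathcal N)}\big).
\]
The pressure $P(\beta,\mu)=\lim(\beta|\Lambda|)^{-1}\log Z_\Lambda$, taken along cubes, is convex in $\mu$. We call $n$ a \emph{density at} $(\beta,\mu)$ if it lies between the left and right derivatives of $P$ with respect to $\mu$.

The natural scales come from the two-body problem. Let
\[
\mathcal G(s)=\int_{[-\pi,\pi]^3}\frac{\dd p}{(2\pi)^3}\,\frac1{\varepsilon(p)+s},\qquad U_c=\frac2{\mathcal G(0)}.
\]
We set $\kappa=0$ if $U\leq U_c$, and otherwise define $\kappa>0$ by $U\mathcal G(\kappa^2)=2$. The binding energy of a pair is $2\kappa^2$, and $U_c$ is the unitary point. Define
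\begin{equation}\label{eq:scales}
m=1+\kappa^2,\qquad \lambda=\max\{1,\sqrt{\beta/m}\},\qquad \zeta=e^{\beta(\mu+\kappa^2)},\qquad K_\Lambda=H_\Lambda+\kappa^2\mathcal N.
\end{equation}
Since $(6+s)^{-1}\leq\mathcal G(s)\leq s^{-1}$, we have $m\leq1+U\leq13m$. Up to constants, $m$ is the mass of a pair, $\lambda$ is its thermal wavelength and $\zeta^2$ is its fugacity.

\subsection{Critical temperature}

The kernel of the $\nu$-particle density matrix $\gamma^{(\nu)}_\Lambda$ is given by the expectations of
\begin{equation}\label{eq:O}
O=c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_\nu\sigma_\nu}c_{y_\nu\tau_\nu}\cdots c_{y_1\tau_1}.
\end{equation}
We write $D(O)=\min_{\pi\in S_\nu}\max_i|x_i-y_{\pi(i)}|_\infty$ for the distance from the diagonal.

\begin{thm}[Absence of off-diagonal long-range order]\label{thm:main}
There is a universal constant $C_0$ with the following property. Let $U\geq0$, let $n$ be a density at $(\beta,\mu)$, and assume that $T\geq C_0n^{2/3}/(1+U)$. Then for every finite $\Lambda$, every $\nu\geq1$ and every $O$ of the form \eqref{eq:O},
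\begin{equation}\label{eq:decay}
\boxed{|\langle O\rangle_\Lambda|\leq C^\nu e^{-D(O)/(2\lambda)}.}
\end{equation}
\end{thm}

Pair condensation in the sense of Yang \cite{Yang} means that $\|\gamma_\Lambda^{(2)}\|$ is of order $|\Lambda|$. We use a wider definition: $T_c(n,U)$ is the supremum of the temperatures at which $\sup_\Lambda\|\gamma^{(\nu)}_\Lambda\|=\infty$ for some $\nu$ and some $\mu$ with density $n$. It is zero if there are no such temperatures. By the Schur test, \eqref{eq:decay} implies $\|\gamma_\Lambda^{(\nu)}\|\leq C_\nu\lambda^{3\nu}$, and we obtain the following.

\begin{corollary}[Critical temperature]
For all $U\geq0$ and $0<n<2$, with $E_F=(3\pi^2n)^{2/3}$,
\[
\boxed{T_c(n,U)\leq C_0\,\frac{n^{2/3}}{1+U}\leq C_0E_F.}
\]
\end{corollary}

\begin{remark}[Continuum limit]
The Fermi gas with contact interaction corresponds to $n\to0$ and $U\to U_c$, with $(U-U_c)n^{-1/3}$ fixed. This parameter is proportional to $1/(k_Fa_s)$, where $a_s$ is the scattering length. The bound depends neither on this parameter nor on the lattice spacing.
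\end{remark}

\begin{remark}[Optimality]
For $U\geq U_c$ and $n\leq1$, the right side of \eqref{eq:intro} has the expected order of $T_c$, including the decrease $t^2/U$ at strong coupling \cite{NSR}. We do not prove a lower bound. For weak coupling $T_c$ is expected to be much smaller. Our constant $C_0$ is very large, and we make no attempt to approach the numerical values quoted above.
\end{remark}

\subsection{Partition function and fugacity}

We introduce the integers
\begin{equation}\label{eq:al}
a=\max\big\{1,\lfloor\min(\lambda,\kappa^{-1})\rfloor\big\},\qquad \ell=a\lceil\lambda/a\rceil .
\end{equation}
Then $\lambda\leq\ell\leq2\lambda$ and $\beta\leq m\ell^2$. We tile $\Z^3$ by \emph{cubes} of side $\ell$, and each cube by $M=(\ell/a)^3$ \emph{cells} of side $a$. Let $\Tr_N$ be the trace over the $N$-particle sector.

\begin{thm}[Partition function]\label{thm:count}
If $\Lambda$ is contained in a union of $J$ cubes, then for all $U\geq0$, $\beta>0$ and $N\geq0$,
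\begin{equation}\label{eq:count}
\boxed{\Tr_Ne^{-\beta K_\Lambda}\leq\Tr_N e^{-\beta K_\Lambda/4}\leq C^N\binom{N+J}{N}.}
\end{equation}
\end{thm}

Up to the factor $C^N$, the right side counts the states of a Bose gas with one mode per thermal volume.

\begin{thm}[Decay of correlations]\label{thm:decay}
There are universal constants $\zeta_0,\beta_0\in(0,1)$ such that \eqref{eq:decay} holds whenever $\zeta\leq\zeta_0$ or $\beta\leq\beta_0m$.
\end{thm}

The first condition says that $2\mu$ lies at least $CT$ below the bottom of the two-body spectrum.

\section{Proofs}

\subsection{Preliminaries}\label{sec:prelim}

We write $\Re B=(B+B^*)/2$, and $\|\cdot\|_q$ for the Schatten norms. The second quantizations $\dG$ and $\Gamma$ act on both spin components. We set $\xi=h+\kappa^2$, denote compressions to $\ell^2(\Lambda)$ by a subscript, and often write $K$ for $K_\Lambda$.

For disjoint sets, the Peierls--Bogoliubov inequality gives
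\begin{equation}\label{eq:super}
Z_{\Lambda_1\cup\Lambda_2}\geq Z_{\Lambda_1}Z_{\Lambda_2}\geq Z_{\Lambda_1},
\end{equation}
because the hopping between the two sets has zero mean in the decoupled state.

Let $G$ be a real function of the particle configuration. Then $\Re(e^GKe^{-G})$ is obtained from $K$ by multiplying the matrix element of each jump $X\to X'$ by $\cosh(G(X)-G(X'))$. At most $6N$ jumps start from an $N$-particle configuration. Hence, if each jump changes $G$ by at most $C/\rho$ with $\rho\geq1$,
\begin{equation}\label{eq:davies}
\Re(e^GKe^{-G})\geq K-CN\rho^{-2}.
\end{equation}

The next lemma is a time-dependent form of a known inequality for matrix exponentials \cite{Coh}. We apply it to $\mathcal U(t)=e^{G(t)}e^{-tK}e^{-G(0)}$, for which $B=e^GKe^{-G}-\partial_tG$.

\begin{lemma}\label{lem:schatten}
Let $\mathcal U'=-B(t)\,\mathcal U$ and $\mathcal U(0)=1$, where $B(t)$ is a piecewise continuous family of matrices. If $\Re B(t)\geq Y-e(t)$ with $Y$ Hermitian and $e(t)\in\R$, then
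\[
\|\mathcal U(\tau)\|_q\leq e^{\int_0^\tau e(t)\dd t}\,\|e^{-\tau Y}\|_q,\qquad 1\leq q\leq\infty.
\]
\end{lemma}

\begin{proof}
Let $y_1\leq y_2\leq\dots$ be the eigenvalues of $Y$. The generator of $\wedge^j\mathcal U$ has real part at least $y_1+\dots+y_j-je(t)$. So the product of the $j$ largest singular values of $\mathcal U(\tau)$, which equals $\|\wedge^j\mathcal U(\tau)\|$, is at most $\prod_{i\leq j}e^{-\tau y_i+\int e}$. Weak logarithmic majorization implies the inequality for all Schatten norms \cite[Ch.~II]{Bha}.
\end{proof}

For a real symmetric matrix $\eta$ on $\ell^2(\Lambda)$, let $K(\eta)=\dG(\eta)-U\sum_xn_{x\uparrow}n_{x\downarrow}$. Let $\mathcal H_{k,l}$ be the sector with $k$ up and $l$ down spins. As in \cite{Lieb}, we identify $\mathcal H_{k,k}$ with the matrices $\Psi$ on $\wedge^k\ell^2(\Lambda)$, equipped with the Hilbert--Schmidt norm. In terms of spinless operators $c_x$, $n_x=c_x^\dagger c_x$ and $\hat\eta=\sum\eta_{xy}c^\dagger_xc_y$,
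\[
K(\eta)\Psi=\hat\eta\Psi+\Psi\hat\eta-U\sum_xn_x\Psi n_x .
\]
By the Trotter formula, the restriction $\mathcal T^{(k)}_t$ of $e^{-tK(\eta)}$ to this sector maps positive semidefinite matrices to positive semidefinite matrices. Below, inequalities between such matrices refer to the operator order.

\begin{lemma}[Comparison with one pair]\label{lem:comp}
For every matrix $\phi\geq0$ on $\ell^2(\Lambda)$ and $t\geq0$,
\[
\mathcal T_t^{(k)}(\wedge^k\phi)\leq\wedge^k(\mathcal T_t^{(1)}\phi).
\]
\end{lemma}

\begin{proof}
Let $\phi_t=\mathcal T_t^{(1)}\phi$ and $\Psi_t=\bigoplus_k\wedge^k\phi_t$. Differentiating the minors of $\phi_t$ gives
\[
\partial_t\Psi_t=\sum_{x,y}(\partial_t\phi_t)_{xy}\,c_x^\dagger\Psi_tc_y=-\hat\eta\Psi_t-\Psi_t\hat\eta+U\sum_x(\phi_t)_{xx}\,c_x^\dagger\Psi_tc_x .
\]
From $\Psi_tc^\dagger_x=c^\dagger(\phi_t\delta_x)\Psi_t$, its adjoint and the anticommutation relations,
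\[
c_x\Psi_tc_x^\dagger=(\phi_t)_{xx}\Psi_t-c^\dagger(\phi_t\delta_x)\Psi_t\,c(\phi_t\delta_x)\leq(\phi_t)_{xx}\Psi_t .
\]
Thus $n_x\Psi_tn_x\leq(\phi_t)_{xx}c_x^\dagger\Psi_tc_x$, and $(\partial_t+K(\eta))\Psi_t\geq0$. The claim follows from Duhamel's formula and the positivity of $\mathcal T^{(k)}_t$.
\end{proof}

We combine this with a Schur test. Let $\mathcal S$ be a positivity preserving map on matrices which is self-adjoint for the Hilbert--Schmidt product. Then
\begin{equation}\label{eq:schur}
\mathcal S\Psi_0\leq s\Psi_0\ \text{ for some }\Psi_0>0\quad\Longrightarrow\quad\|\mathcal S\|\leq s.
\end{equation}
Indeed, every Hermitian $\Psi$ lies between two multiples of $\Psi_0$. So $\mathcal S^j\Psi=O(s^j)$, and the spectral radius is at most $s$.

The following consequence is a stability statement. For point interactions in the continuum, stability has been studied by other methods, e.g., in \cite{CDFMT,MS}.

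\begin{lemma}[Lower bound on the energy]\label{lem:stab}
If $\eta>0$ and $U(\eta^{-1})_{xx}\leq2$ for all $x$, then $K(\eta)\geq0$ on the whole Fock space. In particular $K_\Lambda\geq0$, and this remains true if the hopping across any set of bonds is deleted.
\end{lemma}

\begin{proof}
For $\Phi=(2\eta)^{-1}$ we have $K(\eta)\Phi=1-U\diag\Phi\geq0$, so $\mathcal T^{(1)}_t\Phi\leq\Phi$. Since $\wedge^k$ is monotone on positive matrices, Lemma~\ref{lem:comp} and \eqref{eq:schur} give $K(\eta)\geq0$ on $\mathcal H_{k,k}$.

The Dyson series in $U$ writes the trace of $e^{-tK(\eta)}$ over $\mathcal H_{k,l}$ as an integral, with respect to a positive measure, of a product of two real traces, one over $\wedge^k$ and one over $\wedge^l$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\Tr_{k,l}e^{-tK(\eta)}\leq\big(\Tr_{k,k}e^{-tK(\eta)}\big)^{1/2}\big(\Tr_{l,l}e^{-tK(\eta)}\big)^{1/2}.
\end{equation}
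Letting $t\to\infty$ gives positivity on $\mathcal H_{k,l}$.

The formula $(\eta^{-1})_{xx}=\sup_u\,(2u(x)-\langle u,\eta u\rangle)$, with $u$ real, shows that compression lowers the diagonal of the inverse. Hence $U(\xi_\Lambda^{-1})_{xx}\leq U\mathcal G(\kappa^2)\leq2$. Deleting bonds lowers it further, by the Neumann series in the hopping.
\end{proof}

\begin{lemma}[Counting at the scale $a$]\label{lem:short}
For every function $W\geq0$ on $\Lambda$,
\[
\Tr_N e^{-(a^2K+\dG(W))/4}\leq\frac1{N!}\Big(\frac C{a^3}\sum_{x\in\Lambda}e^{-W(x)/4}\Big)^N .
\]
\end{lemma}

\begin{proof}
Let $\omega=(a^2h)^{1/4}$. By Lemma~\ref{lem:integral}, we may apply Lemma~\ref{lem:stab} to the compression of $\xi+a^{-2}(L-\omega)$, with $L$ universal. This gives $a^2K\geq\dG(\omega_\Lambda)-L\mathcal N$. The trace is therefore at most $C^N(\operatorname{tr}e^{-(\omega_\Lambda+W)/4})^N/N!$.

Extend $W$ to $\Z^3$, apply the min-max principle and the Golden--Thompson inequality on $\ell^2(\Z^3)$, and let the extension tend to infinity outside $\Lambda$. The result follows from $\int e^{-(a^2\varepsilon(p))^{1/4}/4}\dd p\leq Ca^{-3}$.
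\end{proof}

\subsection{Formation and diffusion of pairs}\label{sec:pairs}

In this Section we work on $\mathcal H_{k,k}$, with $N=2k\geq2$, and assume that
\begin{equation}\label{eq:mol}
\lambda>R_0\,a,
\end{equation}
where $R_0$ is a large universal constant. By \eqref{eq:scales} and \eqref{eq:al}, this implies
\begin{equation}\label{eq:mol2}
\kappa a\geq\tfrac12,\qquad \beta=m\lambda^2,\qquad U\mathcal G(\kappa^2)=2 .
\end{equation}
For a configuration $X=(x_1,\dots,x_N)$, let $r_i=\min_{j\neq i}|x_i-x_j|$, regardless of spin, and set
\[
\WW(X)=\prod_{i=1}^N\max\Big\{1,\frac{\min(r_i,\lambda)}{a}\Big\}^2 .
\]

\begin{proposition}[Unpaired particles]\label{pro:unpaired}
Under \eqref{eq:mol}, $\|\WW e^{-\beta K/16}\|\leq C^N$.
\end{proposition}

\begin{proof}
Only configurations with at most two particles per site matter. A jump of particle $j$ between two such configurations changes each $r_i$ by at most one. Moreover it changes only boundedly many of them. Indeed, if $r_i$ changes and $i\neq j$, then $j$ is a nearest neighbor of $i$ before or after the jump. At most one such $i$ sits at $x_j$, and any two of the others are seen from $x_j$ under an angle of at least $\pi/3$.

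We claim that for $\rho\geq1$
\begin{equation}\label{eq:ims}
K\geq\kappa^2\,\#\{i:r_i\geq\rho\}-CN\rho^{-2}.
\end{equation}
We use IMS localization in first quantization. Let $\theta_i=\frac\pi2\min(1,r_i/\rho)$, and for $I\subset\{1,\dots,N\}$ let
\[
\Xi_I=\prod_{i\in I}\sin\theta_i\prod_{i\notin I}\cos\theta_i .
\]
Then $\sum_I\Xi_I^2=1$, and for each jump
\[
\sum_I|\Xi_I(X)-\Xi_I(X')|^2\leq\Big(\sum_i|\theta_i(X)-\theta_i(X')|\Big)^2\leq C\rho^{-2}.
\]
Hence $\langle\psi,K\psi\rangle\geq\sum_I\langle\Xi_I\psi,K\Xi_I\psi\rangle-CN\rho^{-2}\|\psi\|^2$. On the support of $\Xi_I$ the particles in $I$ do not interact. Also, $\Xi_I\psi$ is still antisymmetric in the remaining particles of each spin. Lemma~\ref{lem:stab}, applied to the latter, gives $\langle\Xi_I\psi,K\Xi_I\psi\rangle\geq\kappa^2|I|\,\|\Xi_I\psi\|^2$. Since $\sum_I|I|\,\Xi_I^2=\sum_i\sin^2\theta_i$, this proves \eqref{eq:ims}.

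Now let $\rho_t=\lambda e^{-\kappa^2t/2}$, and define $\tau$ by $\rho_\tau=a$. By \eqref{eq:mol2}, $\tau\leq8a^2\log(\lambda/a)\leq\beta/16$ if $R_0$ is large. Set
\[
G(t)=2\sum_i\log\max\{1,\min(r_i,\lambda)/\rho_t\}.
\]
Then $G(0)=0$, $e^{G(\tau)}=\WW$ and $\partial_tG\leq\kappa^2\#\{i:r_i\geq\rho_t\}$. A jump changes $G(t)$ by at most $C/\rho_t$. By \eqref{eq:davies} and \eqref{eq:ims},
\[
\Re(e^GKe^{-G})-\partial_tG\geq-CN\rho_t^{-2}.
\]
As $\int_0^\tau\rho_t^{-2}\dd t\leq(\kappa a)^{-2}\leq4$, Lemma~\ref{lem:schatten} gives $\|\WW e^{-\tau K}\|\leq C^N$. The claim follows since $K\geq0$.
\end{proof}

The next result is the central estimate. It says that each pair localized at the scale $a$ loses a factor $(a/\lambda)^3$ under the heat flow, whatever the other pairs do.

\begin{proposition}[Diffusion of pairs]\label{pro:diff}
Assume \eqref{eq:mol}. Let $f>0$ be a smooth function on $\R^3$ with
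\begin{equation}\label{eq:f}
|\nabla f|\leq\frac Caf,\qquad|\nabla^2f|\leq\frac C{a^2}f,\qquad f\leq C,\qquad\sum_{x\in Q}f(x)\leq Ca^3
\end{equation}
for every cube $Q$. Then on $\mathcal H_{k,k}$, for $t\geq\beta/32$,
\[
\|e^{-tK}\Gamma(f^{1/4})\|^2\leq(Ca^3/\lambda^3)^k .
\]
\end{proposition}

\begin{proof}
For a multiplication operator $g$, let $\Phi_g=\int_0^\infty e^{-s\xi_\Lambda}ge^{-s\xi_\Lambda}\dd s$. In particular $\Phi_1=(2\xi_\Lambda)^{-1}$. Set $\varrho=f^{1/2}$. We first show that
\begin{equation}\label{eq:step1}
\varrho\,\Phi_1\varrho\leq C\Phi_f .
\end{equation}
For $u$ supported in $\Lambda$ and $x\in\Lambda$,
\[
\big((\varrho^{-1}\xi_\Lambda\varrho-\xi_\Lambda)u\big)(x)=-\sum_{y\sim x}\Big(\frac{\varrho(y)}{\varrho(x)}-1\Big)(u(y)-u(x))-\frac{\Delta\varrho(x)}{\varrho(x)}u(x).
\]
By \eqref{eq:f}, the norm of this function is at most $Ca^{-1}\langle u,hu\rangle^{1/2}+Ca^{-2}\|u\|$. This is at most $C\|\xi_\Lambda u\|$, because $\kappa a\geq1/2$. Taking adjoints, $\|\xi_\Lambda^{-1}\varrho\,\xi_\Lambda\varrho^{-1}\|\leq C$. So $u_s=\varrho e^{-s\xi_\Lambda}u$ satisfies
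\[
-\partial_s\langle u_s,\Phi_1u_s\rangle=\Re\langle u_s,\xi_\Lambda^{-1}\varrho\,\xi_\Lambda\varrho^{-1}u_s\rangle\leq C\|u_s\|^2 .
\]
Integrating over $s\geq0$ gives \eqref{eq:step1}.

Next we evolve $\Phi_f$, with $\eta=\xi_\Lambda$. Put $f_v=f$ for $v<0$, and $f_v=U\diag\mathcal T^{(1)}_v\Phi_f$ for $v\geq0$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
\mathcal T^{(1)}_v\Phi_f=\int_0^\infty e^{-s\xi_\Lambda}f_{v-s}\,e^{-s\xi_\Lambda}\dd s .
\end{equation}
Since $0\leq e^{-s\xi_\Lambda}(x,y)\leq e^{-s\xi}(x,y)$, taking the diagonal gives
\[
f_v(x)\leq\int_0^\infty\sum_zUe^{-s\xi}(0,z)^2f_{v-s}(x+z)\dd s\qquad(v\geq0).
\]
The kernel has total mass $U\mathcal G(\kappa^2)/2=1$. Iterating until the time argument becomes negative, we get $f_v(x)\leq\E f(x+S_v)$, with $S_v$ as in Lemma~\ref{lem:renewal}. By that lemma and \eqref{eq:f}, $f_v\leq Ca^3/\lambda^3$ for $v\geq t$, while $f_v\leq C$ for all $v$. Splitting the integral \eqref{eq:duh} at $s=t$,
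\begin{equation}\label{eq:step2}
\mathcal T^{(1)}_{2t}\Phi_f\leq C\Big(\frac{a^3}{\lambda^3}+e^{-2t\kappa^2}\Big)\Phi_1\leq C\frac{a^3}{\lambda^3}\Phi_1 ,
\end{equation}
where we used $2t\kappa^2\geq\lambda^2/(64a^2)$.

Finally let $\chi=f^{1/4}$, $\mathcal S=\Gamma(\chi)e^{-2tK}\Gamma(\chi)$ and $\Psi_0=\wedge^k(\chi\Phi_1\chi)$. On matrices, $\Gamma(\chi)$ acts as $\Psi\mapsto(\wedge^k\chi)\Psi(\wedge^k\chi)$, so $\mathcal S$ preserves positivity. By Lemma~\ref{lem:comp}, \eqref{eq:step1} and \eqref{eq:step2},
\[
\mathcal S\Psi_0\leq\wedge^k\big(\chi\,\mathcal T^{(1)}_{2t}(\varrho\,\Phi_1\varrho)\,\chi\big)\leq(Ca^3/\lambda^3)^k\Psi_0 .
\]
We conclude by \eqref{eq:schur}.
\end{proof}

\subsection{Partition function}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The first inequality holds because $K\geq0$.

Suppose that $\lambda\leq R_0a$, so that $|\Lambda|\leq CJa^3$. If $a=1$, the $N$-particle sector has dimension at most $(CJ)^N/N!$. If $a>1$, then $\beta\geq a^2$, and Lemma~\ref{lem:short} with $W=0$ bounds the trace by $(CJ)^N/N!$. In both cases \eqref{eq:count} follows.

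From now on we assume \eqref{eq:mol}. By \eqref{eq:CS} and the log-concavity of $N\mapsto\binom{N+J}N$, it suffices to bound the trace over $\mathcal H_{k,k}$, with $N=2k\geq2$.

A \emph{pattern} $\mathbf y$ specifies the number of particles in each cell. Let $\Pi_{\mathbf y}$ be the projection onto the configurations with pattern $\mathbf y$, and let $\WW_{\mathbf y}$ be the minimum of $\WW$ over them. By Proposition~\ref{pro:unpaired},
\begin{equation}\label{eq:pat1}
\Tr_{k,k}e^{-\beta K/4}\leq C^N\|e^{-\beta K/16}\WW^{-1}\|_2^2\leq C^N\sum_{\mathbf y}\WW_{\mathbf y}^{-2}\|e^{-\beta K/16}\Pi_{\mathbf y}\|_2^2 .
\end{equation}

\emph{Step 1: one pattern.} Let $\mathcal Y$ be the set of centers of the occupied cells, and let $o_Q$ be the number of occupied cells in the cube $Q$. We write $Q(y)$ and $Q(i)$ for the cubes containing the cell $y$ and the particle $i$. Define
\[
f(x)=\sum_{y\in\mathcal Y}\frac1{o_{Q(y)}}\exp\Big(-\sqrt{1+|x-y|^2/a^2}\Big),\qquad W(x)=\frac{\operatorname{dist}(x,\mathcal Y)}a .
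\]
The coefficients $1/o_{Q(y)}$ add up to at most one in each cube, and $a\leq\ell$. Hence $f$ satisfies \eqref{eq:f}.

For $0\leq s\leq a^2$ let $G(s)=\dG\big(-\frac14\log f+(1-s/a^2)W\big)$. By \eqref{eq:davies},
\[
\Re(e^GKe^{-G})-\partial_sG\geq K+a^{-2}\dG(W)-CNa^{-2}.
\]
Since $\sum_xe^{-W(x)/4}\leq CNa^3$, Lemmas~\ref{lem:schatten} and \ref{lem:short} give
\[
\|\Gamma(f^{-1/4})e^{-a^2K}e^{-G(0)}\|_2^2\leq C^N\Tr_Ne^{-2(a^2K+\dG(W))}\leq C^N .
\]
On an occupied cell in $Q$ we have $f\geq c/o_Q$ and $W\leq C$. Thus $\|e^{G(0)}\Pi_{\mathbf y}\|^2\leq C^N\prod_io_{Q(i)}^{1/2}$. We combine these two bounds with Proposition~\ref{pro:diff} for $t=\beta/16-a^2\geq\beta/32$. As $M\leq8\lambda^3/a^3$, we get
\begin{equation}\label{eq:pat2}
\|e^{-\beta K/16}\Pi_{\mathbf y}\|_2^2\leq C^N\prod_{i=1}^N\vartheta_{Q(i)}^{1/2},\qquad\vartheta_Q:=\frac{o_Q}M\leq1 .
\end{equation}

\emph{Step 2: the sum over patterns.} For each pattern choose a configuration realizing $\WW_{\mathbf y}$. Join every particle with $r_i<\lambda$ to one of its nearest neighbors, and take a spanning forest of this graph. Distinct edges come from distinct particles. In each tree choose as root a particle for which $\vartheta_{Q(i)}$ is largest.

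In a tree with at least two vertices, the product of the $\vartheta_{Q(i)}^{1/2}$ is at most the value of $\vartheta$ at the root. A tree with one vertex has $r_i\geq\lambda$, and $(a/\lambda)^4\vartheta_{Q(i)}^{1/2}\leq C\vartheta_{Q(i)}$ because $\vartheta_{Q(i)}\geq1/M$. Therefore
\begin{equation}\label{eq:pat3}
\WW_{\mathbf y}^{-2}\prod_i\vartheta_{Q(i)}^{1/2}\leq C^N\prod_Q\vartheta_Q^{j_Q}\prod_{\text{edges }e}(1+|z_e|)^{-4}.
\end{equation}
Here $j_Q$ is the number of roots in $Q$, and $z_e\in\Z^3$ is the displacement along $e$, measured in cells.

The pattern can be recovered from the multiset of cells of the roots, an ordered rooted forest with $N$ vertices, and the vectors $z_e$. There are at most $4^N$ such forests, and the sum over the $z_e$ gives $C^N$. For fixed $o_Q$ and $j=j_Q\geq1$, the choice of the roots in $Q$ contributes
\[
\binom{M+j-1}{j}\vartheta_Q^{\,j}\leq\Big(\frac{e(o_Q+j)}{j}\Big)^j\leq e^{j+o_Q}.
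\]
The product of these factors is at most $e^{2N}$. There are at most $\binom{N+J}N$ choices of $(o_Q)$. Given these, there are at most $4^N$ choices of $(j_Q)$, since $j_Q$ vanishes outside the at most $N$ occupied cubes. So the sum of \eqref{eq:pat3} over all patterns is at most $C^N\binom{N+J}N$. Together with \eqref{eq:pat1} and \eqref{eq:pat2}, this proves \eqref{eq:count}.
\end{proof}

\subsection{Decay of correlations}\label{sec:decay}

We need two more estimates, which bring the pair mass into the Peierls argument.

\begin{lemma}[Weights and pair mass]\label{lem:mass}
Let $b\geq4$, and let $d:\Lambda\to[1,\infty)$ satisfy $|d(x)-d(y)|\leq|x-y|_1$. Let $G=\dG(g)$ with $g=b\log((\ell+1)/d)$. There is a constant $A_b$, depending only on $b$, such that
\[
\Re(e^GKe^{-G})\geq\tfrac12K-A_b\,m^{-1}\dG(d^{-2}).
\]
\end{lemma}

\begin{proof}
The left side is $K-\dG(\varpi)$, where $\varpi_{xy}=\cosh(g(x)-g(y))-1\leq C_bd(x)^{-2}$ for neighbors, and $\varpi_{xy}=0$ otherwise. Thus $\varpi\leq6C_bd^{-2}$ as an operator. Since $K\geq0$, this settles the case where $m$ is bounded in terms of $b$.

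For large $m$, let $v=A_bm^{-1}d^{-2}$ and $\eta_s=\xi_\Lambda+2s(v-\varpi)$, with $0\leq s\leq1$. The diagonal entries of $\eta_s$ are at least $m$, and its nearest neighbor entries lie in $[-C_b,0]$. Hence $\eta_s>0$ and $\psi=\eta_s^{-1}\delta_x\geq0$. For $y\neq x$ we have $\psi(y)\leq(6C_b/m)\max_{y'\sim y}\psi(y')$, so that
\[
\psi(y)\leq(6C_b/m)^{|x-y|_1}\psi(x).
\]
Using $d(x)\leq(1+|x-y|_1)d(y)$, we obtain $\langle\psi,\varpi\psi\rangle\leq C_b'm^{-1}d(x)^{-2}\psi(x)^2$, with $C_b'$ independent of $A_b$. For $A_b\geq C_b'$ it follows that
\[
\partial_s(\eta_s^{-1})_{xx}=-2\langle\psi,(v-\varpi)\psi\rangle\leq0 .
\]
So $K(\eta_1)\geq0$ by Lemma~\ref{lem:stab}. Finally, $K-\dG(\varpi)+\dG(v)=\frac12K+\frac12K(\eta_1)$.
\end{proof}

The second estimate expresses that a lone particle in a cube is short-lived. Let $F_Q$ be the projection onto the states with exactly one particle in $Q$. The hopping operator of a bond has norm $2$, and a cube has $6\ell^2$ boundary bonds. Cutting these bonds and using Lemma~\ref{lem:stab}, we find for any family $\mathcal B$ of cubes
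\begin{equation}\label{eq:lone}
K\geq\kappa^2\sum_{Q\in\mathcal B}F_Q-12\ell^2|\mathcal B| .
\end{equation}
We use this together with the function $\gamma(s)=\min\{\log_+(\kappa^2/\ell^2),\kappa^2s/4\}$, which satisfies
\begin{equation}\label{eq:gamma}
\int_0^\beta e^{-\gamma(s)}\dd s\leq\beta\min\Big\{1,\frac{\ell^2}{\kappa^2}\Big\}+\min\Big\{\beta,\frac4{\kappa^2}\Big\}\leq4\ell^2\frac\beta m+3\sqrt{\frac\beta m}.
\end{equation}

Expanding in the hopping represents $Z_\Lambda\langle O\rangle_\Lambda$ as the total mass of a finite signed measure on piecewise constant paths of configurations on $[0,\beta]$. We use this measure only to identify operator products. Forbidding sites or bonds during a time interval deletes them from the Hamiltonian. A factor $e^{-\int V}$ adds the potential $V$. Prescribing a jump at time $s$ inserts the corresponding hopping operator.

\begin{proof}[Proof of Theorem~\ref{thm:decay} for $\zeta\leq\zeta_0$]
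\emph{Step 1: clusters.} Given a path, mark the cubes which meet the support of $O$ or contain a particle at some time. Let $\CC$ be the union of those face-connected components of marked cubes which meet the support of $O$. The cubes adjacent to $\CC$ stay empty, so the trace factorizes:
\[
Z_\Lambda\langle O\rangle_\Lambda=\sum_\CC w(\CC)\,Z_{\Lambda\setminus\overline\CC}.
\]
Here $\overline\CC$ consists of $\CC$ and the adjacent cubes, and $w(\CC)$ is the mass of the paths in $\CC\cap\Lambda$ for which every cube of $\CC$ is marked. By \eqref{eq:super}, $|\langle O\rangle_\Lambda|\leq\sum_\CC|w(\CC)|$.

Particle number is conserved in each component of $\CC$. Hence $w(\CC)=0$ unless each component contains as many $x_i$ as $y_i$, in which case the number of cubes satisfies $|\CC|\geq D(O)/\ell$. Also $\sum_\CC2^{-7|\CC|}\leq1$. Indeed, if the cubes not meeting the support are marked independently with probability $1/2$, each $\CC$ occurs with probability at least $2^{-7|\CC|}$. So it suffices to prove
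\begin{equation}\label{eq:w}
|w(\CC)|\leq C^\nu\,2^{-7|\CC|}e^{-|\CC|}.
\end{equation}

\emph{Step 2: reduction to operator products.} Fix the particle number $N$. Let $Q^+$ be the block of $27$ cubes centered at $Q$. Choose a family $\mathcal F$ of at least $(|\CC|-2\nu)/27$ cubes of $\CC$ which avoid the support of $O$ and whose blocks are disjoint. We split the paths according to the subfamily $\mathcal F'$ of cubes whose block is empty at time $0$. There are at most $2^{|\CC|}$ choices, and $|\mathcal F'|\geq|\mathcal F|-N$. For the cubes outside $\mathcal F'$, we express the condition of being visited by inclusion--exclusion. This gives at most $2^{|\CC|}$ terms, in each of which some cubes are forbidden at all times.

Let $b\geq4$ and $0<\delta\leq1/2$. For $Q\in\mathcal F'$ and $x\notin Q$, let $d_Q(x)$ be the distance from $x$ to $Q$ in the sup norm, and set
\[
g_Q=b\log_+\frac{\ell+1}{d_Q},\qquad v_Q=\frac{A_b}{m\,d_Q^2}\,\mathbf 1\{d_Q\leq\delta(\ell+1)\},\qquad V_Q=\dG(v_Q).
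\]
Both functions are taken to be zero on $Q$, and are supported in $Q^+$. Let $\tau_Q$ be the first time at which a particle enters $Q$, with $\tau_Q=\infty$ if none does. Along each path,
\begin{multline*}
\mathbf 1\{\tau_Q\leq\beta\}=\mathbf 1\{\tau_Q\leq\beta\}\,e^{-\int_0^{\tau_Q}V_Q}\\
+\int_0^\beta V_Q(s)\,e^{-\int_0^sV_Q}\big(\mathbf 1\{\tau_Q>s\}-\mathbf 1\{\tau_Q>\beta\}\big)\dd s .
\end{multline*}
Each of the three terms is an integral over a time $s_Q\in[0,\beta]$. Before $s_Q$, the cube $Q$ is forbidden and $V_Q$ is added to the Hamiltonian. At $s_Q$ an operator $Y_Q$ is inserted. In the first term $Y_Q$ is the hopping into $Q$, and in the other two $Y_Q=V_Q$. In the third term $Q$ remains forbidden after $s_Q$.

We multiply these identities over $Q\in\mathcal F'$. For fixed times and a fixed choice of terms, we obtain $\zeta^N$ times the $N$-particle trace of a product. Its factors are $O$, the operators $Y_Q$, the propagators between them, and the projection $\Pi$ specifying $\mathcal F'$ at time $0$.

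\emph{Step 3: weights.} If $Y_Q$ is the hopping into $Q$, let
\[
\gamma_Q(t)=\big(\gamma(\beta-s_Q)-\kappa^2(t-s_Q)/4\big)_+\qquad\text{for }t>s_Q .
\]
In all other cases let $\gamma_Q(t)=0$. We conjugate the product at time $t$ by $e^{G(t)}$, where
\[
G(t)=\sum_{Q:\,s_Q>t}\dG(g_Q)-\sum_Q\gamma_Q(t)F_Q .
\]
This does not change the trace, since $G(0)\Pi=0$ and $G(\beta)=0$.

Consider an interval between two insertions. Let $\Lambda'$ be the set of allowed sites, and let $\mathcal B=\{Q:\gamma_Q(t)>0\}$. We apply Lemma~\ref{lem:mass} with $d$ equal to the minimum of $\ell+1$ and of the $d_Q$ with $s_Q>t$. The potentials $V_Q$ cancel the error term wherever $d\leq\delta(\ell+1)$. For $Q\in\mathcal B$, the weight $\gamma_QF_Q$ affects only the boundary bonds of $Q$, which the other weights do not affect. It changes their hopping by at most $24\ell^2e^{\gamma_Q}$ in norm. The derivative $\partial_tG=\frac{\kappa^2}4\sum_{\mathcal B}F_Q$ is controlled by one quarter of \eqref{eq:lone}. Altogether, the conjugated generator satisfies
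\begin{equation}\label{eq:gen}
\Re B(t)\geq\tfrac14K_{\Lambda'}-\frac{A_bN}{m\delta^2\ell^2}-27\ell^2\sum_{Q\in\mathcal B}e^{\gamma_Q(t)}.
\end{equation}
The time integral of the second term is at most $A_bN/\delta^2$. That of the third is at most $108$ per cube, because $e^{\gamma_Q}\leq\kappa^2/\ell^2$ for $Q\in\mathcal B$ and $\gamma_Q$ decreases at rate $\kappa^2/4$.

On an interval of length $\tau$ we use Lemma~\ref{lem:schatten} with $q=\beta/\tau$. By H\"older's inequality and Theorem~\ref{thm:count}, the absolute value of the trace is at most
\begin{equation}\label{eq:holder}
2^{|\CC|}\big(Ce^{A_b/\delta^2}\big)^N\prod_{Q\in\mathcal F'}C\,\big\|e^{-\gamma_Q(s_Q+)F_Q}\,Y_Q\,e^{-\dG(g_Q)}\big\|,
\end{equation}
where the norms are taken on states with $Q$ empty.

\emph{Step 4: insertions.} On the support of $v_Q$ we have $e^{-g_Q}\leq1/2$. Since $j2^{1-j}\leq1$ for every particle number $j$,
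\[
\|V_Qe^{-\dG(g_Q)}\|\leq\sup v_Qe^{-g_Q}\leq\frac{A_b\,\delta^{b-2}}{m\ell^2}.
\]
Next consider the hopping into $Q$, on states with $Q$ empty and $j$ particles at $d_Q=1$. Its absolute column sums are at most $j$ and its absolute row sums are at most $6$, so its norm is at most $\sqrt{6j}$. On these states $e^{-\dG(g_Q)}\leq(\ell+1)^{-bj}$. The images for different $j$ are orthogonal and lie in the range of $F_Q$. So the norm in \eqref{eq:holder} is at most $\sqrt6\,(\ell+1)^{-b}e^{-\gamma(\beta-s_Q)}$.

We integrate over $s_Q$ and add the three terms, using \eqref{eq:gamma} and $\beta\leq m\ell^2$. Each $Q\in\mathcal F'$ then contributes at most $C(2^{-b}+A_b\delta^{b-2})$. Choose first $b$ and then $\delta$ so that this is at most $\epsilon:=(2^{10}e)^{-27}$. Both are now universal constants, and
\[
|w(\CC)|\leq8^{|\CC|}\sum_{N\geq0}(C\zeta)^N\epsilon^{(|\CC|-2\nu)/27-N}.
\]
For $\zeta\leq\zeta_0:=\epsilon/(2C)$ this gives \eqref{eq:w}.
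\end{proof}

The remaining case is a high temperature expansion of the type in \cite{Uel}. It is needed only for densities of order one.

\begin{proof}[Proof of Theorem~\ref{thm:decay} for $\beta\leq\beta_0m$]
Here $\lambda=\ell=1$. Given a path, let $E$ be the set of bonds which carry a jump and are connected to the support of $O$ by such bonds. Let $V$ consist of their endpoints and the support of $O$. Then
\[
Z_\Lambda\langle O\rangle_\Lambda=\sum_Ew(E)\,Z_{\Lambda\setminus V},
\]
where $w(E)$ is the mass of the paths in $V$ which use exactly the bonds of $E$. As before, $w(E)=0$ unless $|E|\geq D(O)$. There are at most $C^{j+\nu}$ sets $E$ with $j$ bonds, and $|V|\leq2|E|+2\nu$.

Choose $E'\subset E$ with mutual distances at least $2$ and $|E'|\geq c|E|$. We treat the bonds of $E\setminus E'$ by inclusion--exclusion. For $e\in E'$ we integrate over the time $s_e$ of its first jump. This deletes $e$ before $s_e$ and inserts its hopping operator $Y_e$ at $s_e$. Fix an endpoint $x$ of $e$. A jump changes the parity of the occupation of $x$, so $Y_e=F_xY_e+Y_eF_x$.

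For the first summand we use the weight $-\gamma_x(t)F_x$ after $s_e$, as in Step 3. For the second we use its mirror image $(\gamma(s_e)-\kappa^2(s_e-t)/4)_+F_x$ before $s_e$. The conjugated insertions have norms at most $2e^{-\gamma(\beta-s_e)}$ and $2e^{-\gamma(s_e)}$. In both cases the weight increases at rate $\kappa^2F_x/4$. So \eqref{eq:gen} holds for the graph of allowed bonds, without its second term. By Lemma~\ref{lem:stab}, the product of the operator norms of the propagators is at most $C^{|E'|}$. Using \eqref{eq:gamma} and $\Tr\zeta^{\mathcal N}=(1+\zeta)^{2|V|}$ on the Fock space of $V$,
\[
|w(E)|\leq2^{|E|}(1+\zeta)^{2|V|}\big(C\sqrt{\beta_0}\big)^{|E'|}.
\]
By Lemma~\ref{lem:trial}, the partition function of one site is at least $1+\zeta^2e^{-\beta(12+2\kappa^2-U)}\geq c(1+\zeta)^2$. Hence \eqref{eq:super} gives $Z_{\Lambda\setminus V}/Z_\Lambda\leq C^{|V|}(1+\zeta)^{-2|V|}$. For $\beta_0$ small, the sum over $E$ is at most $C^\nu e^{-D(O)}$.
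\end{proof}

\subsection{From fugacity to density}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing \eqref{eq:count} over $N$ gives $Z_\Lambda\leq(1-C\zeta)^{-J-1}$ for small $\zeta$. Hence
\[
\beta P\leq C\zeta\ell^{-3}\qquad\text{for }\zeta\leq c .
\]
In the other direction, Lemma~\ref{lem:trial} and $\beta\leq m\ell^2$ show that a box of side $4\ell$ has partition function at least $1+c\zeta^2$. By \eqref{eq:super},
\[
\beta P\geq(4\ell)^{-3}\log(1+c\zeta^2)\qquad\text{for all }\zeta .
\]
So there is a universal $\zeta_1<\zeta_0$ such that $\beta P$ increases by at least $c\ell^{-3}$ between the fugacities $\zeta_1$ and $\zeta_0$. The corresponding values of $\beta\mu$ differ by $\log(\zeta_0/\zeta_1)$. By convexity, there is a universal $c_1>0$ such that
\begin{equation}\label{eq:dens}
\zeta\geq\zeta_0\quad\Longrightarrow\quad n\lambda^3\geq c_1 .
\end{equation}

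The hypothesis of the theorem implies $\beta n^{2/3}\leq13m/C_0$. If $\beta\leq\beta_0m$, Theorem~\ref{thm:decay} applies directly. Otherwise $\lambda^2\leq\beta/(\beta_0m)$, and so $n\lambda^3\leq(13/(C_0\beta_0))^{3/2}$. For $C_0$ large this is less than $c_1$. Then $\zeta<\zeta_0$ by \eqref{eq:dens}, and Theorem~\ref{thm:decay} applies again.
\end{proof}

\appendix
\section{One- and two-body estimates}

In this Appendix we collect three estimates which involve at most one pair.

\begin{lemma}\label{lem:integral}
There is a universal $L$ such that $\eta(p)=\varepsilon(p)+\kappa^2+a^{-2}\big(L-(a^2\varepsilon(p))^{1/4}\big)$ is positive and
\[
(2\pi)^{-3}\int\eta(p)^{-1}\dd p\leq\mathcal G(\kappa^2).
\]
\end{lemma}

\begin{proof}
Let $L\geq2$. If $a=1$, then $\eta>\varepsilon+\kappa^2$ because $\varepsilon\leq12$. Otherwise $\kappa a\leq1$. Put $s=a^2\varepsilon(p)$. Since $s^{1/4}\leq(s+L)/2$, we have $(s+L)/2\leq a^2\eta\leq2(s+L)$. Therefore
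\[
\frac1\eta-\frac1{\varepsilon+\kappa^2}\leq a^2\Big(\frac{2}{s^{3/4}(s+L)}-\frac{L}{2(s+1)(s+L)}\Big).
\]
Recall that $4|p|^2/\pi^2\leq\varepsilon(p)\leq|p|^2$. The first term thus has integral at most $Ca^{-1}L^{-1/4}$. The second, restricted to $|p|\leq1/a$, has integral at least $ca^{-1}$. The claim follows for $L$ large.
\end{proof}

\begin{lemma}\label{lem:renewal}
Let $\kappa>0$, and let $(s_i,z_i)_{i\geq1}$ be independent with common law $Ue^{-s\xi}(0,z)^2\dd s$ on $(0,\infty)\times\Z^3$. For $v\geq0$, let $j_*$ be the first index with $s_1+\dots+s_{j_*}>v$, and let $S_v=z_1+\dots+z_{j_*}$. Then for every $f\geq0$ and $x\in\Z^3$,
\[
\E f(x+S_v)\leq C\big((1+v/m)^{-3/2}+\ell^{-3}\big)\sup_Q\sum_{y\in Q}f(y).
\]
\end{lemma}

\begin{proof}
Condition on all the times $s_i$. The coordinates of the $z_i$ are then independent, with laws on $\Z$ proportional to $j\mapsto I_j(2s_i)^2$, where $I_j$ is the modified Bessel function. These laws are symmetric and non-increasing in $|j|$. This property is preserved by convolution, so it holds for the law $\pi_*$ of one coordinate of $S_v$.

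Partition $\Z$ into intervals of length $\ell$. Except for the three intervals closest to $0$, the maximum of $\pi_*$ on an interval is at most its average on the next interval towards $0$. So the sum of the maxima is at most $3\pi_*(0)+1/\ell$. The conditional expectation of $f(x+S_v)$ is therefore at most
\[
(3\pi_*(0)+1/\ell)^3\sup_Q\sum_{y\in Q}f(y).
\]

The characteristic function of one coordinate of $z_i$ is $I_0(4s_i\cos\frac\theta2)/I_0(4s_i)$, for $|\theta|\leq\pi$. We have $(\log I_0)'(y)\geq c\min(y,1)$ and $1-\cos\frac\theta2\geq\theta^2/(2\pi^2)$. So this function is at most $\exp(-c\theta^2\min(s_i,s_i^2))$. By Fourier inversion,
\[
\pi_*(0)\leq C(1+\Sigma)^{-1/2},\qquad\Sigma=\sum_{i\leq j_*}\min(s_i,s_i^2).
\]

It remains to average over the times. Their density $Ue^{-2s\xi}(0,0)$ is at most $U$ everywhere, and at least $Ue^{-12}$ on $[0,1/m]$. Let $0<\alpha\leq1/(2m)$. The function $\exp(\alpha s-\min(s,s^2))-1$ is at most $\alpha^2$ for $s\leq\alpha$, is non-positive for $s\geq\alpha$, and is at most $-s^2/4$ for $2\alpha\leq s\leq1$. Its mean is thus at most
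\[
U\big(\alpha^3-\tfrac1{12}e^{-12}(m^{-3}-8\alpha^3)\big),
\]
which is negative for $\alpha=c/m$ with $c$ small. So $\exp\sum_{i\leq j}(\alpha s_i-\min(s_i,s_i^2))$ is a positive supermartingale. Stopping at $j_*$ gives $\E e^{-\Sigma}\leq e^{-\alpha v}$. Hence $\Sigma\leq\alpha v/2$ has probability at most $e^{-\alpha v/2}$, and $\E(1+\Sigma)^{-3/2}\leq C(1+v/m)^{-3/2}$.
\end{proof}

\begin{lemma}\label{lem:trial}
We have $12+2\kappa^2-U\leq28/m$. Moreover, if $\Lambda$ is a box of side $4\ell$, the lowest eigenvalue of $K_\Lambda$ on $\mathcal H_{1,1}$ is at most $C/(m\ell^2)$.
\end{lemma}

\begin{proof}
The first claim is trivial for $\kappa\leq1$. The function $\varepsilon$ has mean $6$ and variance $6$, so
\[
\mathcal G(\kappa^2)\leq(6+\kappa^2)^{-1}+6\kappa^{-2}(6+\kappa^2)^{-2}.
\]
For $\kappa\geq1$ this gives $U=2/\mathcal G(\kappa^2)\geq12+2\kappa^2-12/\kappa^2$, which proves the claim.

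For the second claim, let $\varphi(z)=\xi^{-1}(0,z)$ if $\kappa>0$, and $\varphi=1$ if $\kappa=0$. In both cases $\varphi$ is positive and non-increasing in each $|z_j|$, and
\begin{equation}\label{eq:harm}
(6+\kappa^2)\varphi(z)=\sum_{z'\sim z}\varphi(z')\qquad(z\neq0).
\end{equation}
Center the box at the origin. Let $u(x)=\min\{1,(2-|x|_\infty/\ell)_+\}$ and $\psi(x,y)=u(x)u(y)\varphi(x-y)$. Then
\[
\|\psi\|^2\geq\ell^3\sum_{|z|_\infty\leq\ell}\varphi(z)^2.
\]
For $\kappa>0$, $\varphi(x-y)$ is annihilated by the two-body operator $K$ on $\Z^6$. For $\kappa=0$ the same holds after dropping the attraction, which only raises the energy. The ground state representation gives
\[
\langle\psi,K\psi\rangle\leq C\ell\sum_{|z|_\infty\leq4\ell}\ \sum_{z'\sim z}\varphi(z)\varphi(z')\leq\frac{C\ell}m\sum_{|z|_\infty\leq6\ell}\varphi(z)^2 .
\]
In the last step we applied \eqref{eq:harm} at a nonzero endpoint of each bond. By monotonicity, the last sum is at most $C\sum_{|z|_\infty\leq\ell}\varphi(z)^2$, which completes the proof.
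\end{proof}

\end{document}
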